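\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}\def\cZ{\mathcal{Z}}
\def\ba{\mathbf{a}}\def\be{\mathbf{e}}\def\bff{\mathbf{f}}\def\bh{\mathbf{h}}
\def\bp{\mathbf{p}}\def\bv{\mathbf{v}}\def\bU{\mathbf{U}}\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}
\def\gl{\mathfrak{gl}}\def\ox{\otimes}\def\til{\widetilde}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\im}{Im}
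\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Classification of integrable positive representations of the split real quantum group $\cU_q(\gl(n,\R))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the irreducible integrable positive representations of the modular double of $\cU_q(\gl(n,\R))$, for every $n$ and every $q=e^{\pi ib^2}$ with $b^2$ irrational. Besides the principal series and its degenerations, the list contains complementary series of Stein type, which exist exactly in a strip of half-width $\frac12(b+b^{-1})$. After rescaling, the list does not depend on $b$ and coincides with the spherical unitary dual of $GL(n,\C)$. The main tool is a Stone--von Neumann theorem for Drinfeld currents, in which uniqueness is forced by the transcendental relations.
\end{abstract}

{\small \textbf{Keywords.} positive representations; modular double; transcendental relations; complementary series; Gelfand--Tsetlin algebra

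\textbf{2020 MSC:} 17B37, 47L60, 81R50}

\tableofcontents

\section{Introduction}\label{sec:intro}
In this paper we determine all irreducible integrable positive representations of the modular double of $\cU_q(\gl(n,\R))$. The answer has the same shape as the classification of unitary representations of the general linear group by Vogan \cite{Vo} and Tadi\'c \cite{Ta}.

Positive representations were introduced by Frenkel and Ip \cite{FI}, following the work of Faddeev \cite{Fa} and Ponsot--Teschner \cite{PT} in rank one, and were constructed for all Lie types in \cite{Ip1,Ip2}. Put
$$q=e^{\pi ib^2},\qquad \til q=e^{\pi ib^{-2}},\qquad Q=b+b^{-1},$$
where $0<b<1$ and $b^2$ is irrational. These representations have two characteristic properties:
\begin{itemize}
\item[(i)] the rescaled generators $e_k,f_k,K_k$ act by positive essentially self-adjoint operators;
\item[(ii)] their powers $e_k^{1/b^2},f_k^{1/b^2},K_k^{1/b^2}$ represent the quantum group with parameter $\til q$.
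\end{itemize}
The identities in (ii) are called the transcendental relations. In the non-simply-laced case they produce the Langlands dual quantum group \cite{Ip2}.

The principal series is not the only family with these properties. Ip found parabolic families \cite{Ip3}. Ip and Man found representations with zero Casimirs, and conjectured a classification of the representations that come from cluster varieties \cite{IM}. Strong irreducibility of the principal series in type $A$ was proved recently in \cite{IT}. Operator representations in rank one were studied in \cite{Sch}, but we know of no classification theorem in higher rank.

Any classification of representations by unbounded operators needs an integrability condition, and ours is given in Definition \ref{def:pos}. We impose (i) and (ii) on all modes $e_{k,m},f_{k,m}$ of the Drinfeld currents, which are iterated commutators of $e_k,f_k$ with Casimir elements of $\gl(k)$. We also ask that certain commuting elements commute strongly, and that each current has a dense domain stable under its functional calculus. Nothing is assumed about a cluster realization or about the location of the spectrum of the Casimir elements.

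A \emph{datum} is a sequence $\ba=(\ba^1,\dots,\ba^n)$ of finite multisets of complex numbers such that
\begin{equation}\label{datum}
\overline{\ba^d}=\ba^d,\qquad \ba^d\subset\Big\{a\in\C:|\im a|<\frac Q2\Big\},\qquad \sum_{d=1}^n d\,|\ba^d|=n.
\end{equation}
Let $[a]_d=\{a+\frac{iQ}2(d+1-2j):1\le j\le d\}$ be the string of length $d$ with center $a$. For $0\le k\le n$ we put
\begin{equation}\label{strings}
\lambda^{(k)}=\bigsqcup_{d>n-k}\ \bigsqcup_{a\in\ba^d}[a]_{d-n+k},\qquad r_k=k-|\lambda^{(k)}|.
\end{equation}
Since $|\lambda^{(k)}|$ is convex in $k$, we have $r_k\ge0$, with $r_0=r_n=0$. Our main result is the following.

\begin{Thm}[Classification]\label{main}
For each datum $\ba$ there is an irreducible integrable positive representation $\cP_\ba$ of the modular double of $\cU_q(\gl(n,\R))$. It acts by the explicit operators \eqref{model} on functions of $r_1+\dots+r_{n-1}$ real variables, and its central character is given by $\lambda^{(n)}$. Every irreducible integrable positive representation is unitarily equivalent to exactly one $\cP_\ba$.
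\end{Thm}

If $\ba^1$ consists of $n$ real numbers, we obtain a Hilbert space form of the Gelfand--Tsetlin principal series of \cite{GKL}. Longer strings with real centers give degenerate series, and a single string of length $n$ gives a character. A pair $a\ne\bar a$ in $\ba^d$ gives a complementary series.

The spherical irreducible unitary representations of $GL(n,\C)$ are the representations induced from characters $|\det|_\C^{it}$ and from pairs $|\det|_\C^{it+\alpha}\ox|\det|_\C^{it-\alpha}$ on blocks of equal size, with $0<\alpha<\frac12$ \cite{Vo}. Comparing the two lists gives

\begin{Cor}
The map $\ba\mapsto\lambda^{(n)}/iQ$ is a bijection from the classes of irreducible integrable positive representations onto the Satake parameters of the spherical unitary dual of $GL(n,\C)$.
\end{Cor}

The main step in the proof of exhaustion concerns one current at a time. The precise statement is Theorem \ref{svn}.

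\begin{Thm}
Every positive current of finite rank is a direct sum of irreducible ones, and there is exactly one irreducible positive current of each rank.
\end{Thm}

The proof shows that positivity and the transcendental relations pass from the modes to all their quantum Hankel minors. The same argument, applied to the pair of currents $e_k,f_k$, shows that they differ by a finite product of quantum dilogarithms. The strip in \eqref{datum} is the condition that this product has no pole in the closed lower half-plane.

Integrability is a hypothesis in Theorem \ref{main}. We do not deduce it from positivity of the Chevalley generators alone, and we do not prove that it holds for every unitary representation of the locally compact quantum group of \cite{CSSV}. We work in Gelfand--Tsetlin coordinates, and do not construct an intertwiner with the realizations of \cite{FI,Ip3,IM}.

The difference operators that we use are those of Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKL,GKLO}, and the identities between their minors are due to Di Francesco and Kedem \cite{DK1,DK2}. The integral kernels in Section \ref{sec:current} come from the $q$-Toda chain \cite{KLS,SS}. Theorem \ref{standard} is close to the Plancherel theorem of Schrader and Shapiro \cite{SS}; we prove it directly because we also need an invariant domain.

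Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:rigid} two rigidity lemmas in one variable. We construct the standard currents in Section \ref{sec:current} and the representations $\cP_\ba$ in Section \ref{sec:construct}. We prove the uniqueness of currents in Section \ref{sec:svn}, and complete the classification in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}
A tilde always means that $b$ is replaced by $b^{-1}$. Every algebraic identity below has a tilde version, which we use without further mention. The group $\Lambda=ib\Z+ib^{-1}\Z$ is dense in $i\R$, so a $\Lambda$-periodic meromorphic function is constant. We write
$$z=e^{2\pi bu},\qquad C(u)=2\cosh\pi bu,\qquad S(u)=2i\sinh\pi bu.$$
A \emph{trigonometric polynomial} is a Laurent polynomial in $z$, or $z^{1/2}$ times one.

A function is \emph{rapidly decreasing} if it is $O(e^{-N|\nu|})$ for every $N$. A \emph{tube} is a subset of $\C^r$ given by bounds on the imaginary parts. Let $\cG_r$ be the space of symmetric entire functions on $\C^r$ that are rapidly decreasing on every tube. Put $\cF=\cG_1$; this space is stable under the Fourier transform. For a self-adjoint operator $\be\ge0$ and $\phi\in\cF$, we write $\phi[\be]$ for $\phi(\log\be)$, extended by zero on $\ker\be$. All Hilbert spaces are separable.

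\subsection{Quantum dilogarithm}
Let $G(u)=S_b(\frac Q2+iu)$, where $S_b$ is the double sine function of \cite{PT}. It is meromorphic, invariant under $b\leftrightarrow b^{-1}$, and satisfies
\begin{equation}\label{G}
G(u-\tfrac{ib}2)=C(u)\,G(u+\tfrac{ib}2),\qquad \overline{G(\bar u)}=G(-u)=G(u)^{-1}.
\end{equation}
Its poles are simple and lie at $\frac{iQ}2+ib\Z_{\ge0}+ib^{-1}\Z_{\ge0}$. Away from the poles it grows at most exponentially in horizontal strips. The function $\sigma(u)=G(u+\frac{iQ}2)$ behaves like $1/(2\pi iu)$ at $0$, and
\begin{equation}\label{sigma}
\sigma(u-ib)=S(u)\sigma(u),\qquad \overline{\sigma(\bar u)}=\sigma(-u),\qquad \sigma(u)\sigma(-u)=\frac1{4\sinh\pi bu\,\sinh\pi b^{-1}u}.
\end{equation}

\subsection{Difference operators}
For $\nu\in\C^r$ put $x_j=e^{2\pi b\nu_j}$, $\nu_{jl}=\nu_j-\nu_l$, $\Sigma\nu=\sum_j\nu_j$, $p_j(x)=\sum_lx_l^j$ and
$$\theta=e^{\pi i\sum_j\nu_j^2},\qquad \Delta(\nu)=\prod_{j<l}4\sinh\pi b\nu_{jl}\,\sinh\pi b^{-1}\nu_{jl}.$$
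Let $\cH_r$ be the space of symmetric functions in $L^2(\R^r,\frac1{r!}\Delta\,d\nu)$, with $\cH_0=\C$. Let $T_j$ be the shift $\nu_j\mapsto\nu_j-ib$. For a trigonometric polynomial $P$ we define
\begin{equation}\label{XY}
X[P]=\sum_{j=1}^r\frac{P(\nu_j-\frac{ib}2)}{\prod_{l\ne j}S(\nu_{jl})}\,T_j,\qquad
Y[P]=\sum_{j=1}^r\frac{P(\nu_j+\frac{ib}2)}{\prod_{l\ne j}S(\nu_{lj})}\,T_j^{-1},
\end{equation}
and we put $X_a=X[z^a]$, $Y_a=Y[z^a]$ for $a\in\frac12\Z$. The letter $m$ always denotes an integer. The reflection $\nu\mapsto-\nu$ exchanges $X_a$ and $Y_{-a}$. We have
\begin{equation}\label{pX}
X_a=\theta^{-a}X_0\theta^a,\qquad [p_j,X_a]=(q^j-q^{-j})X_{a+j},\qquad [p_j,\til X_m]=[X_{m'},\til X_m]=0.
\end{equation}
The function $\Delta/\prod_{l\ne j}S(\nu_{jl})$ is entire, and $T_j$ multiplies it by $(-1)^{r-1}$. A shift of contour therefore shows that $X_a$ is formally symmetric, and that its bilinear transpose with respect to $\Delta\,d\nu$ is $Y_a$.

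The quantum Hankel minors of the $X_m$ are
$$h_{s,m}=\sum_{|I|=s}\frac{\prod_{j\in I}(x_j/q)^m}{\prod_{j\in I,\,l\notin I}S(\nu_{jl})}\prod_{j\in I}T_j .$$
They are formally symmetric. We have $h_{0,m}=1$, $h_{1,m}=X_m$, $h_{r,0}=T_1\cdots T_r$, and $h_{s,m}=0$ for $s>r$.

\begin{Prop}[\cite{DK1}, {\cite[Section 2]{DK2}}]\label{DK}
The operator $h_{s,m}$ is a polynomial, independent of $r$, in the $X_{m'}$ with $|m'-m|<s$. Its monomials have degree $s$ and index sum $sm$. Moreover
\begin{align}
X_aX_c-q^{-2}X_cX_a&=q^{-2}X_{a+1}X_{c-1}-X_{c-1}X_{a+1}\qquad(a,c\in\Z),\label{exch}\\
h_{s,m}h_{s',m'}&=q^{2\min(s,s')(m-m')}h_{s',m'}h_{s,m}\qquad(|m-m'|\le|s-s'|+1),\label{qcomm}\\
h_{s,m-1}h_{s,m+1}&=q^{-2s}\big(h_{s,m}^2+q\,h_{s-1,m}h_{s+1,m}\big).\label{Qsys}
\end{align}
\end{Prop}
To compare conventions, conjugate by $\exp(\frac{\pi i}2\sum_{j<l}\nu_{jl}^2)$. This turns $h_{s,m}$ into $(iq^{1/2})^{-s(r-s)}q^{-sm}M_{s,m}$, where $M_{s,m}$ is the operator of these references with parameter $q^{-2}$.

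\subsection{The modular double and its Gelfand--Tsetlin algebra}\label{sec:U}
The algebra $\cU=\cU_q(\gl(n,\R))$ has Hermitian generators $e_k,f_k$ ($1\le k<n$) and $L_k^{\pm1}$ ($1\le k\le n$). The $L_k$ commute. With $L_0=1$ and $K_k=L_k^2/L_{k-1}L_{k+1}$, the other relations are the quantum Serre relations and
$$L_ke_l=q^{\delta_{kl}}e_lL_k,\qquad L_kf_l=q^{-\delta_{kl}}f_lL_k,\qquad [e_k,f_l]=\delta_{kl}(q^{-1}-q)(K_k-K_k^{-1}).$$

Take variables $\nu_k\in\C^k$ for $1\le k\le n$, and put $A_k(u)=\prod_jC(u-\nu_{k,j})$ and $A_0=1$. The Gelfand--Tsetlin formulas embed $\cU$ into difference operators by
\begin{equation}\label{GT}
e_{k,m}=X^{(k)}[z^mA_{k+1}],\qquad f_{k,m}=Y^{(k)}[z^mA_{k-1}],\qquad L_k=e^{\pi b\Sigma\nu_k},
\end{equation}
where $e_k=e_{k,0}$, $f_k=f_{k,0}$, and the superscript indicates the variables. The center of $\cU_q(\gl(k))$ is generated by $L_k^{\pm1}$ and the $p_j(x_k)$. For these facts see \cite{FH}, with the substitution $\nu_{k,j}=-ib\,l_{k,j}-ikQ/2$ for the entries $l_{k,j}$ of a tableau. By \eqref{pX}, all $e_{k,m}$ and $f_{k,m}$ belong to $\cU$.

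In the commutator of $e_{k,m}$ and $f_{k,m'}$ the terms with two different shifts cancel, and the others give
\begin{equation}\label{ef}
[e_{k,m},f_{k,m'}]=(q^{-1}-q)\sum_{z\ne0,\infty}\Res\, z^{m+m'}\psi_k\frac{dz}z,\qquad
\psi_k=\frac{A_{k-1}(u)A_{k+1}(u)}{A_k(u+\frac{iQ}2)A_k(u-\frac{iQ}2)}.
\end{equation}

The modular double is $\bU=\cU\ox\til\cU$. Generators of the two factors commute up to the signs given by \eqref{GT}: the pairs $(e_k,\til e_{k\pm1})$, $(f_k,\til f_{k\pm1})$, $(L_k,\til e_k)$, $(L_k,\til f_k)$ and their tilde versions anticommute, and all other pairs commute. Let $\cZ_k\subset\bU$ be generated by the centers of $\cU_q(\gl(k))$ and $\cU_{\til q}(\gl(k))$. The $\cZ_k$ generate the commutative Gelfand--Tsetlin algebra $\cZ$.

\subsection{Integrable positive representations}
Closures of operators are written in boldface.

\begin{Def}\label{def:pos}
An \emph{integrable positive representation} is a $*$-representation of $\bU$ on a dense invariant subspace $\cD$ of a Hilbert space $\cH$ with the following properties.
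\begin{itemize}
\item[(P1)] Each $a\in\{e_{k,m},f_{k,m},L_k\}$ and each $\til a$ is nonnegative and essentially self-adjoint, and the closures satisfy $\til a=a^{1/b^2}$.
\item[(P2)] The Hermitian elements of $\cZ$ are essentially self-adjoint and their closures commute strongly. For $l\ne k$, the operators $\be_{k,m}$ and $\bff_{k,m}$ commute strongly with $\cZ_l$, and $\be_{k,m}$ commutes strongly with $\bff_{l,m'}$.
\item[(P3)] For each $k$ there are $\bU$-invariant subspaces $\cD_k^\pm\subset\cD$ which are cores for the Hermitian elements of $\cZ$, and such that $\phi[\be_{k,m}]\cD_k^+\subset\cD_k^+$ and $\phi[\bff_{k,m}]\cD_k^-\subset\cD_k^-$ for all $m$ and all $\phi\in\cF$.
\end{itemize}
Irreducibility and unitary equivalence refer to the self-adjoint operators in (P1) and (P2).
\end{Def}

\section{Rigidity of the transcendental relations}\label{sec:rigid}
In this section $P$ and $\til P$ are nonzero trigonometric polynomials for $b$ and $b^{-1}$. No relation between them is assumed.

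\begin{Lem}\label{gamma}
Let $\Gamma$ be a meromorphic function with $|\Gamma|=1$ on $\R$ and
\begin{equation}\label{FE}
\Gamma(u-\tfrac{ib}2)=P(u)\Gamma(u+\tfrac{ib}2),\qquad \Gamma(u-\tfrac i{2b})=\til P(u)\Gamma(u+\tfrac i{2b}).
\end{equation}
Then $\Gamma=e^{R(u)}\prod_{a\in\ba}G(u-a)$, where $R$ is a polynomial of degree at most two, $\ba=\bar\ba$ is a finite multiset, and no zero of one factor is a pole of another.
\end{Lem}
\begin{proof}
Fix $u_0$, and let $\delta(j,l)$ be the order of $\Gamma$ at $u_0+ijb+il/b$. The difference $\delta(j,l)-\delta(j+1,l)$ is the order of a zero of $P$. It is nonnegative, independent of $l$, and zero for almost all $j$. The same holds in the other direction. Hence $\delta(j,l)=\alpha(j)+\beta(l)$, where $\alpha$ and $\beta$ are nonincreasing with finitely many jumps.

The divisor of $\Gamma$ is locally finite, and $jb+l/b$ stays bounded along sequences with $j\to\pm\infty$, $l\to\mp\infty$. So $\alpha(\pm\infty)+\beta(\mp\infty)=0$, and $\alpha,\beta$ have the same number $N$ of jumps, counted with multiplicity. List their half-integer positions as $j_1\le\dots\le j_N$ and $l_1\ge\dots\ge l_N$. Then
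$$\delta(j,l)=\sum_{s=1}^N\big(1_{j<j_s,\,l<l_s}-1_{j>j_s,\,l>l_s}\big).$$
This is the divisor of $\prod_sG(u-u_0-ij_sb-il_s/b)$. The opposite orderings exclude cancellation. Only finitely many cosets of $\Lambda$ contribute, so we obtain $\ba$ and an entire function $R$.

By \eqref{FE}, the function $e^{R(u-ib/2)-R(u+ib/2)}$ is rational in $z^{1/2}$ without zeros or poles in $\C^*$, hence a monomial. Thus $R''$ is $\Lambda$-periodic and constant. Finally, the zero divisor and the pole divisor each determine $\ba$, and complex conjugation exchanges them.
\end{proof}

On $L^2(\R;M)$, the shift $T:u\mapsto u-ib$ is a positive self-adjoint operator, and $\til T=T^{1/b^2}$. We say that a measurable function $\xi:\R\to M$ \emph{continues downwards} if for every $N$ there is a nonzero $d\in\cF$ with $d\xi\in\Dom T^N$. Then $\xi$ is the boundary value of a meromorphic function on the lower half-plane, so $T\xi$ and $\til T\xi$ are defined. Continuation \emph{upwards} is defined with $T^{-1}$.

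\begin{Lem}\label{rigid}
Let $\gamma(u):M\to M'$ be a measurable family of unitaries. Put $T'=\gamma^{-1}T^{-1}\gamma$ and $\til T'=\gamma^{-1}\til T^{-1}\gamma$. Let $\cE$ be a set of functions $\R\to M$, countably many of which span a dense subspace of $M\ne0$ at almost every point. Suppose that each $\xi\in\cE$ continues downwards, that $\gamma\xi$ continues upwards, and that $\cE$ is stable under $T,\til T,T',\til T'$, with
$$TT'=P(u-\tfrac{ib}2),\qquad \til T\til T'=\til P(u-\tfrac i{2b})\qquad\text{on }\cE.$$
Then $\gamma(u)=\Gamma(u)^{-1}\gamma_0$, where $\gamma_0$ is a constant unitary and $\Gamma$ is as in Lemma \ref{gamma}. The polynomials $P,\til P$ determine $\Gamma$ up to a constant.
\end{Lem}
\begin{proof}
Since $T$ is injective, we also have $T'T=P(u+\frac{ib}2)$. The function $T^N(T'^N\xi)$ is $\xi$ times a nonzero trigonometric polynomial, and it is meromorphic for $\im u<Nb$. So $\xi$ is meromorphic on $\C$. Likewise $\gamma\xi$ is meromorphic on $\C$. The relations now show that for each $\omega\in\Lambda$ there is a scalar meromorphic function $c_\omega$, independent of $\xi$, such that
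$$(\gamma\xi)(u+\omega)=c_\omega(u)\,\gamma(u)\,\xi(u+\omega)\qquad\text{for almost all }u\in\R.$$
Choose $u_0$ at which this holds for all $\omega$ and all $\xi$ in the countable family, and put $\gamma_0=\gamma(u_0)$. For $\xi,\eta$ in that family, the meromorphic function $\gamma\xi\ox\gamma_0\eta-\gamma_0\xi\ox\gamma\eta$ vanishes on $u_0+\Lambda$, hence identically. Therefore $\gamma\xi=\Gamma^{-1}\gamma_0\xi$ for one scalar meromorphic function $\Gamma$. By density $\gamma=\Gamma^{-1}\gamma_0$, and \eqref{FE} follows. The ratio of two solutions of \eqref{FE} is $\Lambda$-periodic.
\end{proof}

\section{The standard currents}\label{sec:current}
\subsection{Test functions}
The operators $X_m$ do not preserve $\cG_r$, since they create poles at $\nu_{jl}\in ib^{-1}(\Z\setminus0)$. Let $\cW_r$ be the largest subspace of $\cG_r$ that is stable under all $X_m$ and $\til X_m$.

By maximality and \eqref{pX}, the space $\cW_r$ is stable under $p_j$, $\til p_j$, $\theta^{\pm1}$, the exponentials of $\Sigma\nu$, and the diagonal translations $\nu\mapsto\nu+(c,\dots,c)$ with $c\in\C$. The operator $Y_m$ is a constant multiple of $(x_1\cdots x_r)^mh_{r-1,-m}h_{r,0}^{-1}$. So $\cW_r$ is also stable under $Y_m$ and $\til Y_m$, and hence under $\nu\mapsto-\nu$.

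\begin{Lem}\label{cont}
Let $\cE\subset\cH_r\ox M$ be a subspace whose elements remain square integrable after multiplication by any $e^{N|\nu|}$. Suppose that it is stable under the adjoints of $X_m|_{\cG_r\ox M}$ and $\til X_m|_{\cG_r\ox M}$, which we denote again by $X_m,\til X_m$. Let $\widehat\cE$ be the span of $\cE$ over Laurent polynomials in the $x_j^{1/2}$ and $\til x_j^{1/2}$.
\begin{itemize}
\item[(a)] The elements of $\widehat\cE$ continue downwards in each $\nu_j$, for almost all values of the other variables. The space $\widehat\cE$ is stable under $T_j,\til T_j$, and $X_m,\til X_m$ act on $\cE$ by \eqref{XY}.
\item[(b)] If $M=\C$ and $\cE$ is stable under the self-adjoint operator $(T_1\cdots T_r)^{-1}$, then $\cE\subset\cW_r$.
\end{itemize}
\end{Lem}
\begin{proof}
Lagrange interpolation gives $T_1=\sum_mc_mX_m$, where $m$ runs over any $r$ consecutive integers and the $c_m$ are Laurent polynomials in the $x_j^{1/2}$. For $\xi\in\cE$ put $\xi_1=\sum c_mX_m\xi$. Let $g$ be entire and rapidly decreasing on tubes, but not necessarily symmetric. Then
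$$\int\xi_1\,g\,\Delta\,d\nu=\int\xi\;T_1^{-1}(g\Delta)\,d\nu.$$
Indeed, each side is the pairing of $\xi$ with a fixed element of $\cH_r$. On the left this follows by symmetrizing $c_mg$. On the right it follows because $T_1^{-1}\Delta/\Delta$ has only simple poles on the real diagonals. The two elements are equal, because the identity holds for $\xi\in\cG_r$ by a shift of contour.

Thus $(T_1^{-1}\Delta)\xi$ lies in the domain of $T_1$ on $L^2(\R^r;M)$, with image $\Delta\xi_1$. The same holds for every $T_j$ and $\til T_j$. By iteration, for each $N$ there is a product $d$ of functions $S(\nu_{jl}+\omega)$ and $\til S(\nu_{jl}+\omega)$, $\omega\in\Lambda$, such that $d\xi$ and its exponential multiples lie in the domain of $\prod T_j^{a_j}$ for $0\le a_j\le N$. This proves (a).

In case (b), write $\xi=(T_1\cdots T_r)^N\xi'$ with $\xi'\in\cE$ and $N$ large. We see that $\xi$ is meromorphic on $\C^r$, with poles only on the hyperplanes $\nu_{jl}\in\Lambda$. On $\nu_{jl}=0$, square integrability allows at most a simple pole, and symmetry excludes it. So no element of $\widehat\cE$ has a pole there. Applying the shifts, we find that no element has a pole on any of these hyperplanes. The bounds on $d\xi$ and the maximum principle show that $\xi$ is rapidly decreasing on tubes.
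\end{proof}

\subsection{Two integral kernels}
Let $\mu\in\C^{r'}$, $y_l=e^{2\pi b\mu_l}$, $t=\Sigma\mu-\Sigma\nu$, and $\cK(\nu,\mu)=\prod_{j,l}\sigma(\nu_j-\mu_l)$. By \eqref{sigma}, the ratio $Y_a^{\mu}\cK/\cK$ equals $-iq^a$ times the sum of the residues of
$$z^a\,\frac{\prod_jS(\nu_j-u)}{\prod_lS(\mu_l-u)}\,\frac{dz}z$$
at the points $y_l$, whenever this form is rational. There is a similar formula for $X_a^\nu$. Evaluating at $0$ and $\infty$, we obtain for $r'=r-1$
\begin{equation}\label{K1}
X^\nu_{1/2}\cK=q^{-\frac12}e^{-\pi bt}\cK,\qquad
p_{\pm1}(x)\cK=\big(p_{\pm1}(y)+e^{\mp2\pi bt}+q^{\mp\frac12}e^{\mp\pi bt}Y^\mu_{\pm1/2}\big)\cK,
\end{equation}
and for $r'=r$
\begin{equation}\label{K2}
Y^\mu_0\cK=S(-t)\cK,\qquad Y^\mu_{\pm1}\cK=\pm iq^{\pm1}e^{\pm\pi bt}\big(p_{\pm1}(x)-p_{\pm1}(y)\big)\cK.
\end{equation}

\begin{Prop}\label{dense}
For every $N$, the space $\cW_r$ is dense in the symmetric part of $L^2(e^{N|\nu|}\Delta\,d\nu)$.
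\end{Prop}
\begin{proof}
We use induction, starting from $\cW_1=\cF$. For $g\in\cF$ and $w\in\theta^{1/2}\cW_{r-1}$, consider
$$\int\cK(\nu,\mu)\,g(t)\,w(\mu)\,\Delta(\mu)\,d\mu,$$
where all $\im\mu_l$ are equal and large. These functions of $\nu$ are entire. On each tube they grow at an exponential rate that does not depend on $g,w$. By \eqref{K1}, their span $\cV$ is stable under $X_{1/2}$, $p_{\pm1}$ and the tilde versions, and hence under all $X_{m+1/2},\til X_{m+1/2}$.

Stability under $p_1+p_{-1}$ forces rapid decrease on $\R^r$. The two-constants theorem extends it to all tubes. So $\theta^{1/2}\cV\subset\cW_r$. By the induction hypothesis $\cV\ne0$, since $\cK\ne0$.

Next let $\Phi(u)=e^{\pi iu^2/2}G(u)$ and $F_g(\nu)=\int g(u)\prod_j\Phi(\nu_j-u)\,du$, with $g\in\cF$ and the contour above all poles. This function is entire, of exponential growth on tubes, and
$$T_jF_g=F_g+q^{-1}x_jF_{g/z}.$$
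Hence $F_g\cW_r\subset\cW_r$. Let $g$ tend to a delta function through Gaussians. The closure of $\cW_r$ is then stable under $\prod_j\Phi(\nu_j-u)$ for $u\in\R$. By reflection and $\Phi(u)\Phi(-u)=e^{\pi iu^2}$, it is also stable under the complex conjugates. These bounded functions separate the points of $\R^r/S_r$, so the closure is an $L^\infty$-submodule. It contains a function that is nonzero almost everywhere.
\end{proof}

\begin{Thm}\label{standard}
For $r\ge1$ there are positive injective self-adjoint operators $\bX_m=\theta^{-m}\bX_0\theta^m$ on $\cH_r$ with the following properties.
\begin{itemize}
\item[(a)] $\bX_m$ and $\bX_m^{1/b^2}$ act by $X_m$ and $\til X_m$ on every symmetric function that is holomorphic and rapidly decreasing on all tubes $-N\le\im\nu_j\le0$.
\item[(b)] $\phi[\bX_m]\cW_r\subset\cW_r$ for $\phi\in\cF$, and $\cW_r$ is a core for $\bX_m$ and $\bX_m^{1/b^2}$.
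\item[(c)] The family $(\bX_m)_{m\in\Z}$ is irreducible.
\end{itemize}
\end{Thm}
\begin{proof}
For $g\in\cF$ and real $\nu$, define
$$I_gw(\nu)=\frac1{r!}\int_{\im\mu_l=\epsilon/r}\frac{\cK(\nu,\mu)}{\sigma(-t)}\,g(t)\,w(\mu)\,\Delta(\mu)\,d\mu,\qquad r'=r,\quad0<\epsilon<b.$$
The factor $1/\sigma(-t)$ is holomorphic for $\im t<Q$, so one variable may be moved up by $b$ or by $b^{-1}$. Hence \eqref{K2} gives, on $\cG_r$,
\begin{equation}\label{I}
I_gX_0=I_{g(\cdot+ib)},\qquad [p_{\pm1},I_g]=I_{g_\pm}X_{\pm1},
\end{equation}
where $g_\pm(t+ib)=\mp iq^{\mp1}e^{\mp\pi bt}S(-t)g(t)$. By \eqref{sigma}, the formal adjoint of $I_g$ is $I_{g^*}$, with $g^*(t)=\overline{g(-\bar t)}$. Also $I_g$ commutes with diagonal translations.

Let $\cV$ be the span of the $I_gw$ with $w\in\cW_r$. These functions grow at a fixed exponential rate, and $\cV$ is stable under $p_{\pm1}$, so they are rapidly decreasing. By \eqref{I} and adjointness, $X_0I_gw=I_{g(\cdot+ib)}w$ in the sense of Lemma \ref{cont}. By \eqref{pX}, all the hypotheses of that lemma hold for $\cV$. Thus $\cV\subset\cW_r$.

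\emph{The limit $g\to\delta$.} Write $I_gw=\int g(t)E(t)w\,dt$, where $E(t)$ is the integral over the hyperplane $\Sigma\mu=\Sigma\nu+t$. For $w\in\cW_r$, the identity $E(t-ib)w=E(t)X_0w$ continues $E(t)w(\nu)$ holomorphically to $\im t<Q$, with exponential bounds. We claim that $E(0)w=w$.

Take $\nu$ generic and $t=i\epsilon$ with $\epsilon\to0$, so that $1/\sigma(-t)\sim2\pi\epsilon$. Through a point of the limiting contour that is not a permutation of $\nu$, there pass at most $r-1$ of the polar hyperplanes $\mu_l=\nu_j$, and they are independent. The contribution of such points to the integral stays bounded. Near $\mu=\nu$, put $\mu_j=\nu_j+a_j+i\epsilon/r$. By \eqref{sigma}, $\cK\Delta$ is $\prod_j(2\pi(\frac\epsilon r-ia_j))^{-1}$ times a smooth function equal to $1$ at $a=0$, $\epsilon=0$. For a smooth $\chi$ with compact support, the formula $(\frac\epsilon r-ia)^{-1}=\int_0^\infty e^{-(\epsilon/r-ia)s}ds$ gives
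$$2\pi\epsilon\int_{\Sigma a=0}\chi(a)\prod_j\frac1{2\pi(\frac\epsilon r-ia_j)}\,da\longrightarrow\chi(0).$$
The $r!$ permutations contribute equally, which proves the claim. Hence $\<I_gw,w'\>\to\<w,w'\>$ for $w,w'\in\cW_r$, as $g$ tends to $\delta$ through Gaussians.

\emph{The unitary group.} The entire function $s\mapsto\<I_{g(\cdot-s)}w,I_{g'(\cdot-\bar s)}w'\>$ is $\Lambda$-periodic, because $X_0$ and $\til X_0$ are symmetric on $\cW_r$. So it is constant. Therefore $U(s)I_gw=I_{g(\cdot-s)}w$ defines a group of isometries of $\cV$ for $s\in\R$, and
$$\<I_{g*g_1}w,I_{g'}w'\>=\<I_{g_1}w,I_{g^**g'}w'\>.$$
Letting $g_1\to\delta$ gives $\<I_gw,I_{g'}w'\>=\<w,I_{g^**g'}w'\>$. It follows that $I_gw\to w$ in norm as $g\to\delta$. Thus $\cV$ is dense, $U$ is a unitary group on $\cH_r$, and $I_g=\int g(s)U(s)ds$ on $\cW_r$.

Define $\bX_0$ by $U(s)=\bX_0^{is/b}$. The space $\cV$ is a dense invariant space of entire vectors for $U$. It is therefore a core for $\bX_0$ and $\bX_0^{1/b^2}$, which act on it by $X_0$ and $\til X_0$. Pairing with $\cV$ and shifting contours proves (a). The operators $\phi[\bX_0]$ are the $I_g$, which proves (b).

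Finally, let a bounded operator $R$ commute with all $\bX_m$. Both $h=h_{r,0}$ and $p_jh=[p_j,h]/(1-q^{-2j})$ are polynomials in the $X_m$. Hence $\<Rp_jhw,w'\>=\<Rhw,p_jw'\>$ on $\cW_r$. Since $h\cW_r=\cW_r$ is a core for $p_j$, the operator $R$ commutes with all $p_j$, and is multiplication by a function $\chi$. Lemma \ref{cont}(a) for $R\cW_r$ gives $T_j(\chi w)=\chi T_jw$ and $\til T_j(\chi w)=\chi\til T_jw$. So $\chi$ is meromorphic and $\Lambda$-periodic in each variable, hence constant.
\end{proof}

By reflection we obtain operators $\bY_m$ with the corresponding properties. For $r=0$ we put $\bX_m=\bY_m=0$.

\section{Construction of the representations}\label{sec:construct}
Fix a datum $\ba$. In this section $\nu_k\in\R^{r_k}$, and $\cP_\ba=\bigotimes_k\cH_{r_k}$. The functions
\begin{equation}\label{gauges}
g_k=\prod_{j,l}G(\nu_{k,j}-\nu_{k+1,l}),\qquad \rho_k=\prod_j\prod_{a\in\ba^{n-k}}G(\nu_{k,j}-a)
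\end{equation}
have modulus one, by \eqref{G} and \eqref{datum}. We define
\begin{equation}\label{model}
\begin{gathered}
\be_{k,m}=(\rho_kg_k)^{-1}\,\bX_m^{(k)}\,\rho_kg_k,\qquad \bff_{k,m}=g_{k-1}^{-1}\,\bY_m^{(k)}\,g_{k-1},\\
A_k(u)=\prod_{\lambda\in\lambda^{(k)}}C(u-\lambda)\prod_{j=1}^{r_k}C(u-\nu_{k,j}),
\end{gathered}
\end{equation}
and we define $\til A_k$ by the same formula with $b^{-1}$. This specifies the action of $\cZ$.

\begin{Thm}\label{exist}
The operators \eqref{model} define an irreducible integrable positive representation.
\end{Thm}
\begin{proof}
Let $\gamma$ be a product of some of the functions $g_k,\rho_k$, each taken at most once. Then
$$\gamma\be_{k,m}\gamma^{-1}=F^{-1}\bX_m^{(k)}F,\qquad\gamma\bff_{k,m}\gamma^{-1}=F'^{-1}\bY_m^{(k)}F'.$$
Here $F=\prod_{j,c}G(\nu_{k,j}-c)$ and $F'=\prod_{j,c'}G(c'-\nu_{k,j})$, and each element of $\nu_{k-1}\sqcup\nu_{k+1}\sqcup\ba^{n-k}$ occurs either as a $c$ or as a $c'$. This multiset has $2r_k$ elements, because \eqref{strings} gives
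\begin{equation}\label{rec}
\lambda^{(k-1)}\sqcup\lambda^{(k+1)}=(\lambda^{(k)}+\tfrac{iQ}2)\sqcup(\lambda^{(k)}-\tfrac{iQ}2)\sqcup\ba^{n-k}.
\end{equation}
Let $d_k$ be the number of $c$'s, and let $\cW_\gamma$ be the algebraic tensor product of the spaces $\theta^{d_k/2}\cW_{r_k}$.

By the strip condition, $F$ is holomorphic for $\im\nu_{k,j}\le0$ and $F'$ is holomorphic for $\im\nu_{k,j}\ge0$. By Theorem \ref{standard}(a), the two operators act on $\cW_\gamma$ as $X[z^m\prod C(u-c)]$ and $Y[z^m\prod C(u-c')]$. Their $b^{-2}$-th powers act by the tilde formulas. All exponents of $z$ lie in $\frac{d_k}2+\Z$, so $\cW_\gamma$ is invariant.

These difference operators satisfy the relations of $\bU$, as in \cite{GKLO}. Indeed, \eqref{ef} holds by the same residue computation and \eqref{rec}. The signs between the two halves are as in Section \ref{sec:U}. For $k\ne l$, the operators $\be_{k,m}$ and $\bff_{l,m'}$ are simultaneously conjugate to operators on different tensor factors, so they commute strongly. The Serre relation reduces to the oddness of $S(u+ib)S(u-ib)/S(u)$, together with the fact that
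$$C_-(u)C_-(u')-(q+q^{-1})C_-(u)C_+(u')+C_+(u)C_+(u'),\qquad C_\pm(u)=C(u\pm\tfrac{ib}2),$$
is a constant multiple of $S(u-u'-ib)$.

The elements $A_k,e_{k,m},f_{k,m}$ of $\bU$ act as in \eqref{model}, by induction on $k$. For $A_k$ determines $e_{k,m}$ and $f_{k,m}$ through \eqref{pX}, and these determine $\psi_k$, hence $A_{k+1}$, through \eqref{ef}.

Put $\cD=\sum_\gamma\gamma^{-1}\cW_\gamma$. Let $\cD_k^+$ be the summand with $\gamma=\rho_kg_k$, and $\cD_k^-$ the summand with $\gamma=g_{k-1}$. Then (P1)--(P3) follow from Proposition \ref{dense} and Theorem \ref{standard}(b).

A bounded operator commuting with $\cZ$ is a multiplication operator. If it also commutes with all $\be_{k,m}$, then it is independent of each $\nu_k$, by Theorem \ref{standard}(c). So the representation is irreducible.
\end{proof}

Fixing $\nu_{n-1}$ in \eqref{model} gives the branching rule.

\begin{Cor}
The restriction of $\cP_\ba$ to $\gl(n-1)$ is the direct integral of the $\cP_{\ba(\nu)}$ over $\nu\in\R^{r_{n-1}}/S_{r_{n-1}}$ with measure $\Delta\,d\nu$, where $\ba(\nu)=(\ba^2\sqcup\nu,\ba^3,\dots,\ba^n)$.
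\end{Cor}

\section{Uniqueness of positive currents}\label{sec:svn}
\begin{Def}
A \emph{positive current of rank at most $k$} is a family of self-adjoint operators $\be_m\ge0$, $m\in\Z$, with a dense subspace $\cD'$ stable under all $\be_m$, $\be_m^{1/b^2}$ and $\phi[\be_m]$, $\phi\in\cF$. We require that $X_m\mapsto e_m=\be_m|_{\cD'}$ and $\til X_m\mapsto\til e_m=\be_m^{1/b^2}|_{\cD'}$ define commuting representations of the algebras generated by the $X_m$ and by the $\til X_m$ in $k$ variables.
\end{Def}

In an integrable positive representation, both $(\be_{k,m})_m$ and $(\bff_{k,-m})_m$ are such currents. If a projection $\Pi$ commutes with all $\be_m$, we obtain a current on its range, with domain $\Pi\cD'$. We keep the notation $h_{s,m}$ for the minors acting on $\cD'$, and we put $\phi_\epsilon(u)=e^{-\epsilon u^2}$. Applying $\phi_\epsilon[\be_m]$ shows that $\cD'$ is a core for $\be_m$.

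\begin{Lem}\label{smooth}
Let $v$ be an operator on $\cD'$ with a formal adjoint $v^\dagger$ on $\cD'$. If $ve_m=q^{2j}e_mv$ and $v\til e_m=\til q^{\,2l}\til e_mv$ with $j,l\in\Z$, then
$$v\,\phi[\be_m]=\phi(\cdot+\kappa)[\be_m]\,v\quad\text{on }\cD',\qquad\kappa=2\pi i(jb^2+l).$$
\end{Lem}
\begin{proof}
Write $\be=\be_m$. For $\xi,\eta\in\cD'$ put $\xi'=\phi_\epsilon[\be]\xi$, $\eta'=\phi_{\epsilon'}[\be]\eta$ and $F(s,t)=\<v\be^s\xi',\be^{\bar t}\eta'\>$. This function is holomorphic in each variable, hence entire. The function $s\mapsto e^{-\kappa s}F(s,t-s)$ has periods $1$ and $b^{-2}$, so $F(t,0)=e^{\kappa t}F(0,t)$. Integration over imaginary $t$ proves the identity between $\xi'$ and $\eta'$.

Now let $\epsilon\to0$ and then $\epsilon'\to0$. The components of $\xi,\eta$ in $\ker\be$ do not contribute, because $v$ and $v^\dagger$ map $\phi[\be]\cD'\subset e_m\cD'$ into $e_m\cD'$.
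\end{proof}

The next proof is modeled on the classical argument, due to Segal and Mautner, for the self-adjointness of Casimir operators.

\begin{Lem}\label{normal}
Suppose that all $\be_m$ are injective.
\begin{itemize}
\item[(a)] Every power of $h_{s,m}$ or $\til h_{s,m}$ is essentially self-adjoint on $\cD'$.
\item[(b)] Let $v\in\{h_{s,m},\til h_{s,m}\}$ and $v'\in\{h_{s',m'},\til h_{s',m'}\}$, with $|m-m'|\le|s-s'|+1$. Their closures satisfy the commutation relation in Weyl form. That is, the sign of $\bv$ commutes with $\bv'$, and on $(\ker\bv)^\perp$ conjugation by $|\bv|^{it}$ multiplies $\bv'$ by the positive constant predicted by \eqref{qcomm} and $\til h=h^{1/b^2}$.
\end{itemize}
\end{Lem}
\begin{proof}
Let $\cN_{a,c}$ be the algebra generated by $e_a,\dots,e_c$. For a monomial $y\in\cN_{a+1,c}$ of degree $d$, put $\delta y=e_ay-q^{-2d}ye_a$. By \eqref{exch} it lies in $\cN_{a+1,c}$. The operation $\delta$ raises the degree by $1$ and the index sum by $a$, so $\delta^Ny=0$ for large $N$. Since $q$ is not a root of unity, there are constants $c_i$, with $c_0=1$, such that
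$$y'=\sum_{i=0}^Nc_i\,(\delta^iy)\,e_a^{N-i}\qquad\text{satisfies}\qquad e_ay'=q^{-2d}y'e_a.$$
Apply Lemma \ref{smooth} to $y'$ and use induction on $N$. We find that for every $y\in\cN_{a,c}$, the operator $y\phi[\be_a]$ is a finite sum $\sum\phi_i[\be_a]y_i$ with $y_i\in\cN_{a+1,c}$. Consequently $y\,t_\epsilon$ is bounded, where
$$t_\epsilon=\phi_\epsilon[\be_a]\,\phi_\epsilon[\be_{a+1}]\cdots\phi_\epsilon[\be_c].$$

Let $v$ be as in (a), and take $[a,c]=[m-s,m+s]$. By \eqref{qcomm} and Lemma \ref{smooth}, we have $vt_\epsilon=t'_\epsilon v$, where $t'_\epsilon$ is a similar product with shifted arguments. Both $t_\epsilon$ and $t'_\epsilon$ tend strongly to $1$. Since $vt_\epsilon$ is bounded, the range of $t_\epsilon$ lies in $\Dom\bv$. For $\xi\in\Dom v^*$ we get $\bv t_\epsilon\xi=t'_\epsilon v^*\xi\to v^*\xi$. This proves (a).

Lemma \ref{smooth} for $e^{itu}\phi_\epsilon(u)$, with $\epsilon\to0$, gives the Weyl relation between $\bv$ and $\be_j$ for $|j-m|\le s$. The assertion (b) is symmetric in $v,v'$, so we may assume $s'\le s$. Then $v'$ is a homogeneous polynomial in these $e_j$ or $\til e_j$. By (a) we have $\bv'=(v')^*$, so $\bv'$ acts by a homogeneous polynomial on every vector in the domain of all words in these $\be_j$ and $\be_j^{1/b^2}$. Hence a unitary that rescales the $\be_j$ as the Weyl relation prescribes rescales $\bv'$ accordingly. Apply this to the reflections given by the sign of $\bv$, and then to $|\bv|^{it}$ on $(\ker\bv)^\perp$.
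\end{proof}

\begin{Thm}\label{svn}
Every positive current of rank at most $k$ is unitarily equivalent to $\bigoplus_{r=0}^k\cH_r\ox M_r$, with $\be_m$ acting on each summand by $\bX_m\ox1$. The standard currents for different $r$ are inequivalent.
\end{Thm}
\begin{proof}
\emph{Step 1: $\ker\bh_{s,m}$ does not depend on $m$.} We prove this first for $s=1$, and then for all $s$ under the assumption that the $\be_m$ are injective. Let $\Pi$ project onto $\ker\bh_{s,m-1}$. For $v=h_{s,m}$ or $h_{s\pm1,m}$ we have $\<\Pi v\xi,\eta\>=\<\Pi\xi,v\eta\>$ on $\cD'$. This follows from Lemma \ref{smooth} if $s=1$, and from Lemma \ref{normal} otherwise.

By \eqref{Qsys}, $\Pi(h_{s,m}^2+qh_{s-1,m}h_{s+1,m})=0$. Taking adjoints gives the same identity with $q^{-1}$. Thus $\Pi h_{s,m}^2=0$, and so $\Pi h_{s,m}=0$. This means $\ker\bh_{s,m-1}\subset\ker\bh_{s,m}$. The argument for $m+1$ is the same.

The common kernel reduces every $\be_m$. We split off the common kernel for $s=1$, which is the summand $r=0$.

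\emph{Step 2: positivity of the minors.} Suppose that for all $s'\le s$ and all $m$, the operator $\bh_{s',m}$ is positive and injective, with $\til\bh_{s',m}=\bh_{s',m}^{1/b^2}$. Write $\bh_{s,m}=e^{2\pi bsu}$. By Lemma \ref{normal}, the self-adjoint operators
$$\omega=\bh_{s-1,m}\bh_{s+1,m}\,e^{-2\pi b(2s-1)u},\qquad \til\omega=\til\bh_{s-1,m}\til\bh_{s+1,m}\,e^{-2\pi b^{-1}(2s-1)u}$$
commute strongly with each other, with $u$, and with $\bh_{s,m\pm1}$.

Decompose over the joint spectrum of $\omega,\til\omega$. By the Stone--von Neumann theorem, almost every fiber is a space $L^2(\R;M)$ on which $\bh_{s,m-1}=T$ and $\bh_{s,m+1}=\gamma^{-1}T^{-1}\gamma$ for some unitary family $\gamma(u)$. By \eqref{Qsys}, Lemma \ref{rigid} applies to a countable dense invariant subset of $\cD'$, with
$$P=z^{2s}+\omega z^{2s-1},\qquad\til P=\til z^{\,2s}+\til\omega\til z^{\,2s-1}.$$
The multiset in Lemma \ref{gamma} is then empty or consists of one real number $a$. So either $\omega=\til\omega=0$, or $\omega=e^{2\pi ba}$ and $\til\omega=e^{2\pi a/b}$. Hence
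$$\bh_{s+1,m}\ge0,\qquad\til\bh_{s+1,m}=\bh_{s+1,m}^{1/b^2}.$$
Moreover
\begin{equation}\label{mut}
\bh_{s,m+1}=\Gamma\,\bh_{s,m-1}^{-1}\,\Gamma^{-1},
\end{equation}
where $\Gamma$ is a function of $u$ and $\omega$ that does not depend on the current.

\emph{Step 3.} We split off $\ker\bh_{s+1,m}$ by Step 1 and continue on its complement. Since $h_{k+1,m}=0$, the current is a sum of pieces indexed by $r\le k$, on which $\bh_{s,m}$ is positive and injective for $s\le r$, and $\bh_{r+1,m}=0$.

On such a piece, the $2r$ operators $\log\bh_{s,0}$ and $\log\bh_{s,1}$ form a Weyl system, with commutators proportional to the nondegenerate matrix $(\min(s,s'))$. By \eqref{mut} they determine all $\bh_{s,m}$ through universal formulas. Hence the piece is a multiple of one irreducible current, which depends only on $r$. The standard current on $\cH_r$ is such a piece, and it is irreducible by Theorem \ref{standard}.
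\end{proof}

\section{Proof of the classification}\label{sec:class}
Fix an irreducible integrable positive representation. By (P2), we may regard $A_k(u)$ and $\til A_k(u)$ as functions on the joint spectrum of $\cZ$.

\subsection{The Gelfand--Tsetlin spectrum}
\begin{Prop}\label{split}
Let $\cH=\bigoplus_r\cH_r\ox M_r$ be the decomposition for the current $\be_{k,m}$, or for the current $\bff_{k,m}$. Each summand reduces $\cZ$, and on it
\begin{equation}\label{factor}
A_k(u)=A'_k(u)\prod_{j=1}^rC(u-\nu_j),\qquad\til A_k(u)=\til A'_k(u)\prod_{j=1}^r\til C(u-\nu_j).
\end{equation}
Here $A'_k$, $\til A'_k$ and the algebras $\cZ_l$ with $l\ne k$ act on $M_r$ only.
\end{Prop}
\begin{proof}
The statement about $\cZ_l$ follows from (P2) and Theorem \ref{svn}. We treat the current $e_m=e_{k,m}$, with $\cD'=\cD_k^+$. Let $p=p_j(x_k)\in\cZ_k$ with $j\ne0$. Let $r\ge1$ be the largest rank that occurs, and let $p^\circ$ be multiplication by $p_j(x)$ on $\cH_r$. For $\xi\in\cD'$ and $w\in\cW_r\ox M_r$, put
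$$\beta(\xi,w)=\<p\xi,w\>-\<\xi,p^\circ w\>.$$
By \eqref{pX} we have $\beta(e_m\xi,w)=\beta(\xi,X_mw)$ and $\beta(\til e_m\xi,w)=\beta(\xi,\til X_mw)$.

Put $h=h_{r,0}$ and $h'=[p,h]/(1-q^{-2j})$. Both are polynomials in the $e_m$ that vanish in ranks below $r$, and $h'$ acts on $\cW_r$ as $p^\circ h$. The Hermitian element
$$c=ph-h'=hp-q^{-2j}h'$$
therefore has range in $\cH_r\ox M_r$, and $\<c\xi,w\>=\beta(h\xi,w)=\beta(\xi,hw)$. It follows that $c$ has the same commutation relations as $h$ with all $e_m$ and $\til e_m$. In particular it commutes with $h$.

The rule $h\xi\mapsto c\xi$ thus defines a densely defined symmetric operator on $\cH_r\ox M_r$. By Lemma \ref{smooth} it commutes with all $\phi[\be_m]$. So its closure is $1\ox p'$, for a closed symmetric operator $p'$ on $M_r$. For $w\in\cW_r\ox\Dom p'^*$ we obtain $\beta(\xi,hw)=\<\xi,p'^*hw\>$. Since $h\cW_r=\cW_r$, this says that
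$$\bp=p^*\supset p^\circ\ox1+1\ox p'^*\qquad\text{on }\cW_r\ox\Dom p'^*.$$
Hence $p'^*$ is symmetric, so $p'$ is self-adjoint. The right side is then essentially self-adjoint by Proposition \ref{dense}. Therefore $\cH_r\ox M_r$ reduces $\bp$, and $\bp=p^\circ+p'$ on it. We project $\cD'$ onto the complement and repeat with the next rank. The same proof applies to $\til p_j$ and to the other current.

The operators $p'$ commute strongly because the operators $\bp$ do. So the power sums of the multiset $x_k$, minus those of $\{e^{2\pi b\nu_j}\}$, do not depend on $\nu$. Comparing two generic values of $\nu$, we see that the first multiset contains the second, and that the complement does not depend on $\nu$. Since $L_k$ is the positive square root of $\prod_jx_{k,j}$, this proves \eqref{factor}.
\end{proof}

We call the $\nu_j$ in \eqref{factor} the \emph{free variables}.

\begin{Prop}\label{const}
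For each $k$ only one rank $r_k$ occurs. The rank and the free variables are the same for the two currents, and $A'_k,\til A'_k$ have scalar coefficients.
\end{Prop}
\begin{proof}
Put $B=A_{k-1}A_{k+1}$. In the realization \eqref{GT}, Lagrange interpolation expresses the $j$-th shift in $f_k$ as $\sum_ax_{k,j}^ay_a$, up to a monomial, with $y_a\in\cU$ independent of $j$. Multiplying on the left by the $j$-th term of $e_{k,m}$ and summing over $j$ gives an identity in $\cU$ of the form
$$\zeta_m:=\sum_{j=1}^k\frac{(x_{k,j}/q)^m\,B(\nu_{k,j}-\frac{ib}2)}{\prod_{l\ne j}(x_{k,j}-x_{k,l})}=\sum_ae_{k,m+a}\,y'_a .$$
Here $\zeta_m\in\cZ$, and the finitely many $y'_a\in\cU$ do not depend on $m$.

Vectors in $\cD$ lie in the domain of all of $\cZ_k$, so Lemma \ref{cont}(a) applies to their components in $\cH_r\ox M_r$. Thus $m\mapsto(e_{k,m}\eta)(\nu)$ is a linear combination of the $r$ sequences $(x_j/q)^m$ attached to the free variables. Since $\cD$ is dense, the same holds for $m\mapsto\zeta_m$ at almost every point of the spectrum. Reading $\zeta_m$ as a sum of residues, we conclude that $A'_k(u)$ divides $B(u+\frac i{2b}-\frac{ib}2)$. For the other current, $A'_k(u)$ divides $B(u+\frac i{2b}+\frac{ib}2)$.

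Call a zero of $A_k$ \emph{linked} if it is a zero of one of these two translates of $B$. We have shown that the zeros of $A_k'$ are linked. The zeros coming from free variables are almost never linked, because $B$ acts on $M_r$. So, for either current, $A'_k$ is exactly the linked part of $A_k$.

Hence $r$, $A'_k$ and $\til A'_k$ are functions on the spectrum of $\cZ$, the same for both currents, and they commute with $\be_{k,m}$ and $\bff_{k,m}$. They also commute with the currents at level $l\ne k$. Indeed, the free variables of level $l$ almost never link a zero of $A_k$, so these functions act on the multiplicity spaces of level $l$. By irreducibility they are constant.
\end{proof}

We put $r_0=r_n=0$, $A'_0=1$ and $A'_n=A_n$. The last polynomial is scalar by (P2).

\subsection{Comparison of the two currents}
Write $W^\pm:\cH\to\cH_{r_k}\ox M^\pm$ for the unitaries that carry $\be_{k,m}$ to $\bX_m$ and $\bff_{k,m}$ to $\bY_m$. By Proposition \ref{const}, $W^-=\gamma W^+$, where $\gamma$ is a family of unitaries depending on the free variables $\nu_{k-1},\nu_k,\nu_{k+1}$. Put
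\begin{equation}\label{Pk}
P_k(u)=\frac{A'_{k-1}(u)A'_{k+1}(u)}{A'_k(u+\frac{iQ}2)A'_k(u-\frac{iQ}2)}.
\end{equation}

\begin{Prop}\label{compare}
The functions $P_k,\til P_k$ are trigonometric polynomials. If $r_k>0$, there is a multiset $\ba^{n-k}$, stable under conjugation and contained in $|\im a|<Q/2$, such that
$$P_k=\prod_{a\in\ba^{n-k}}C(u-a),\qquad\til P_k=\prod_{a\in\ba^{n-k}}\til C(u-a),\qquad\gamma=(\rho_kg_k)^{-1}g_{k-1}\,\gamma_0.$$
Here $\rho_k,g_k$ are given by \eqref{gauges}, and $\gamma_0$ does not depend on $\nu_k$.
\end{Prop}
\begin{proof}
Apply Lemma \ref{cont}(a) to both currents. The span of $W^+\cD$ over rational functions of the $x_j^{1/2},\til x_j^{1/2}$ is stable under $T_j$, under $T'_j=\gamma^{-1}T_j^{-1}\gamma$, and under their tilde versions. The elements $e_{k,m}$ and $f_{k,m}$ act by \eqref{XY}, with $T'_j$ in place of $T_j^{-1}$.

Regard both sides of \eqref{ef} as exponential polynomials in $(m,m')$. The left side involves only the bases $x_j/q$ and $qx_j$ attached to the free variables. So $P_k$ has no poles for $z\ne0,\infty$. The coefficients of $(x_j/q)^{m+m'}$ give
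$$T_jT'_j=P(\nu_{k,j}-\tfrac{ib}2),\qquad P(u)=P_k(u)\prod_{\mu\in\nu_{k-1}\sqcup\nu_{k+1}}C(u-\mu).$$
Let $r_k>0$, and apply Lemma \ref{rigid} in each variable $\nu_{k,j}$, for almost all values of the others. We obtain
$$\gamma=\prod_j\Gamma(\nu_{k,j})^{-1}\gamma_0,\qquad\Gamma(u)=\Gamma_k(u)\prod_\mu G(u-\mu),$$
where $\Gamma_k$ satisfies \eqref{FE} with $P_k,\til P_k$.

By Lemma \ref{gamma}, $\Gamma_k=e^R\prod_{a\in\ba^{n-k}}G(u-a)$. Each $A'_l$ has a symmetric range of exponents of $z$, and positive extreme coefficients with product one. The same is true of $P_k$ and of $\prod C(u-a)$. Their ratio is a monomial, so it equals $1$. The same holds with tildes, so $e^R$ is constant.

It remains to prove the bound. Suppose that $\Gamma_k$ has a pole $u_0$ with $-Nb<\im u_0<0$. Use the coordinates $u=\nu_{k,1}$ and $\nu_{k,j}-\nu_{k,1}$. The top minors $\bh^\pm$ of the two currents become the shifts $T^{\pm1}$ in $u$, under $W^\pm$. For $\eta\in\cD$ and $\xi=(h^-)^N\eta$ we have
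$$(W^+\xi)(u)=\prod_j\Gamma(\nu_{k,j})\;\gamma_0^{-1}\,(W^-\eta)(u+iNb).$$
The left side is holomorphic for $\im u<0$, because $\xi$ is in the domain of all powers of $\bh^+$. For almost all values of the other coordinates, the scalar factor on the right has a pole at $u_0$. So $W^-\eta$ vanishes at $u_0+iNb$.

Evaluation at this point is continuous for the graph norm of $(\bh^-)^N$, and $\cD$ is a core for this operator by Lemma \ref{normal}(a). Hence every element of $\Dom T^{-N}$ vanishes at $u_0+iNb$, which is absurd.

Thus $\Gamma_k$ has no pole with $\im u<0$. It has none on $\R$, where $|\Gamma_k|=1$. Since there is no cancellation in Lemma \ref{gamma}, every $a+\frac{iQ}2$ is a pole. Therefore $\im a>-Q/2$, and conjugation gives the other inequality.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{main}]
Existence is Theorem \ref{exist}. For exhaustion, compare degrees in \eqref{Pk}. This gives $2r_k\ge r_{k-1}+r_{k+1}$, so the numbers $r_1,\dots,r_{n-1}$ are either all zero or all positive.

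In the first case all currents vanish and $P_k=\til P_k=1$. By (P1), $L_1=e^{\pi ba}$ and $\til L_1=e^{\pi a/b}$ for some real $a$. Then \eqref{Pk} determines all $A_k,\til A_k$, and the representation is the character with $\ba^n=\{a\}$.

In the second case $r_1=1$ and $A'_1=1$. Put $\ba^n=\emptyset$, and take the other $\ba^d$ from Proposition \ref{compare}. By \eqref{Pk} and \eqref{rec},
$$A'_k=\prod_{\lambda\in\lambda^{(k)}}C(u-\lambda),\qquad\til A'_k=\prod_{\lambda\in\lambda^{(k)}}\til C(u-\lambda).$$
For $k=n$ this shows that $\ba$ is a datum, and the $r_k$ are given by \eqref{strings}.

Define representations of $B(\cH_{r_k})$ on $\cH$ by $\pi_k^\pm(y)=(W^\pm)^{-1}(y\ox1)W^\pm$. By Proposition \ref{compare},
$$\pi_k:=\Ad(\rho_kg_k)\circ\pi_k^+=\Ad(g_{k-1})\circ\pi_k^-.$$
Let $k<l$. By (P2), the images of $\pi_k^+$ and $\pi_l^-$ commute, and each commutes with the free variables of all other levels. Hence $\pi_k$ and $\pi_l$ arise from $\pi_k^+$ and $\pi_l^-$ by conjugation with a single function. This function is $\rho_kg_k$ if $l=k+1$, and $\rho_kg_kg_{l-1}$ otherwise. So the images of the $\pi_k$ commute, and
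$$\cH=\Big(\bigotimes_k\cH_{r_k}\Big)\ox M,$$
with all operators given by \eqref{model} tensored with the identity. Irreducibility gives $M=\C$.

Finally, the representation determines $r_k$, the free variables and $\pi_k^\pm$. It therefore determines $\Gamma_k$ up to a constant, and the poles of $\Gamma_k$ determine $\ba^{n-k}$. Distinct data thus give inequivalent representations.
\end{proof}

\end{document}
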